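# Optimal false discovery rate control without ever losing to Benjamini–Hochberg

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can weights or other side information be used without any risk of doing worse than the Benjamini–Hochberg (BH) procedure? For independent $p$-values, we show that they can, at no first-order cost in power. From an arbitrary testing rule we build a procedure that controls the false discovery rate at level $\alpha$ for every number $m$ of tests. On every data set, it makes at least as many discoveries as BH at the same level, and a variant always contains the BH set. Suppose that there are at most $s$ false nulls, with regular alternatives, and that the given rule keeps its false discovery proportion below some $\beta<\alpha$ with high probability. Then the new procedure has the power of that rule up to $o(s)$, provided that BH makes a discovery with high probability and that $s/\log^2m\to\infty$. Both provisos are necessary.

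## 1. Introduction

The linear step-up procedure (LSU) of Benjamini and Hochberg (1995) is the default way to control the false discovery rate (FDR). It ignores the proportion of true nulls, and it treats all hypotheses alike. Adaptive procedures address the first weakness (Storey et al., 2004; Benjamini et al., 2006), and weighting addresses the second (Genovese et al., 2006).

Roquain and van de Wiel (2009) found a multi-weighted procedure that asymptotically outperforms all weighted LSU procedures when the alternative distributions are known. Their simulations show that it can fall below the plain LSU when these distributions are guessed badly. They left adaptive and data-driven weighting as open directions.

Data-driven methods have since been obtained, with asymptotic optimality among weighted procedures (Durand, 2019) or with finite-sample FDR control (Lei and Fithian, 2018; Ignatiadis and Huber, 2021; Zhao and Sun, 2023, 2025). Optimal power is also well understood in the two-group model (Heller and Rosset, 2021; Nie and Wu, 2023). However, none of these methods is guaranteed to make as many discoveries as LSU on the data at hand.

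A separate line of work insists on that guarantee. Solari and Goeman (2017) raised the level of LSU by the factor $m/(m-1)$. Goeman (2026) obtained a larger uniform improvement, closed BH, from the e-closure principle of Xu et al. (2025). Both remain valid under positive dependence. Both reject the smallest $p$-values, so they use no side information, and when they make $o(m)$ rejections they stay within LSU at level $\alpha(1+o(1))$. Practitioners thus seem to face a choice between a guaranteed limited gain and a possibly large gain that may turn into a loss.

We show that, under independence, no such choice is needed. Call a procedure *safe* if it controls the FDR at level $\alpha$ and never makes fewer discoveries than LSU at level $\alpha$. Starting from any list of testing rules, with no assumption on how they work, we construct a procedure with the following properties.

(i) It is safe for every $m$ and all alternatives. A variant always contains the LSU set.

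(ii) For regular alternatives, it is nearly as powerful as every listed rule whose false discovery proportion stays below some $\beta<\alpha$. The bound is non-asymptotic and covers sparse and dense signals. It requires that LSU reject something and that the number of signals be large compared with $\log^2m$.

(iii) No safe procedure can dispense with either requirement.

The list may contain optimal multi-weighted procedures, posterior rules for any prior, or rules learned from the same data. In the clustered model of Roquain and van de Wiel, we obtain a safe procedure that attains the oracle power without knowing the parameters. To our knowledge, this is the first uniform improvement of LSU with such an optimality property.

Several ingredients have precedents:

- Acting only when LSU rejects something is the device of Solari and Goeman (2017).
- Our masking argument descends from Barber and Candès (2015) and Lei and Fithian (2018). Reinserting one coordinate into masked data appears in Zhao and Sun (2023).
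- Our estimate of the number of false discoveries is related to that of Luo et al. (2024), and its exponential bound to Katsevich and Ramdas (2020).
- Averaging over perturbed data is bagging (Breiman, 1996).
- The lower bound uses random coding with threshold decoding (see Feinstein, 1954).

Section 2 sets out the framework and Section 3 the procedure. Section 4 states the results, which are discussed in Section 5 and proved in Section 6. Technical verifications are in the Appendix.

## 2. Preliminaries

### 2.1. Models for the $p$-values

We test $m\ge2$ hypotheses at a level $\alpha\in(0,1/2]$. Put $H_i=0$ if the $i$-th null is true and $H_i=1$ otherwise. The corresponding index sets are $\mathcal H_0$ and $\mathcal H_1$, with $m_0=|\mathcal H_0|$ and $\pi_0=m_0/m$.

In the *conditional model*, the $p$-values are independent. They are uniform on $\mathcal H_0$ and have arbitrary distribution functions $F_i$ on $\mathcal H_1$. We call $(\mathbf H,\mathbf F)$ a *configuration*.

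In the *unconditional model*, the configuration is first drawn from a prior, which may have any dependence structure. Our FDR bounds and oracle inequalities are proved for each configuration, so they can be integrated over any prior.

### 2.2. Assumptions and notation

FDR control will need no assumption on the $F_i$. For power, we assume that they have densities in a family $\mathcal F$ of the following kind.

A *mirror* is a $C^1$ map $\sigma:I=(0,y_0]\to(0,1)$, where $1/2\le y_0<1$, such that $\sigma(y)>y$ and $\inf\sigma'>0$. Put $w=(\sigma^{-1})'$ on $\sigma(I)$ and $w=0$ elsewhere. For a density $f$, define
$$f^\sigma(x)=\mathbf 1_I(x)\{f(\sigma(x))-f(x)\}+w(x)\{f(\sigma^{-1}(x))-f(x)\}.$$
Terms with a zero coefficient are read as zero. Set
$$\eta(\sigma)=\sup_{f\in\mathcal F}\Big\{\int_If(\sigma(y))\,dy+\int_{y_0}^1f\Big\},\qquad \chi(\sigma)=1\vee\sup_{f\in\mathcal F}\int_0^1\frac{(f^\sigma)^2}{f}.$$

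We call $\mathcal F$ *regular* if, for every $\varepsilon>0$, some mirror has $\eta(\sigma)\le\varepsilon$ and $\chi(\sigma)<\infty$. Appendix B verifies this in two cases.

- **One-sided Gaussian tests.** Here $p=\overline\Phi(Z)$ with $Z\sim\mathcal N(\theta,1)$ and $\overline\Phi=1-\Phi$. The mean $\theta$ ranges over $[\mu,\infty)$, for any fixed $\mu>0$.
- **Nonincreasing densities.** The family is bounded in $L^2$, satisfies $\inf_ff(x)>0$ for each $x<1$, and satisfies $\sup_ff(x)\to0$ as $x\to1$.

Smallness of $\eta$ is a purity condition in the sense of Genovese and Wasserman (2004). Some condition of this type is needed to compete with oracles, since an alternative with $f\ge c>0$ is itself a mixture that is null with probability $c$.

The letter $C$ denotes an absolute constant, which may change from line to line.

### 2.3. Multiple testing procedures, FDR and power

A procedure maps $\mathbf p=(p_i)_i$ measurably to a set $R\subset\{1,\dots,m\}$. It may use fixed side information and independent randomization. We write
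$$\mathrm{FDP}(R)=\frac{|R\cap\mathcal H_0|}{|R|\vee1},\qquad \mathrm{FDR}(R)=\mathbb E\,\mathrm{FDP}(R),\qquad \mathrm{Pow}(R)=\mathbb E|R\cap\mathcal H_1|.$$
Power is not divided by $m$, because signals may be sparse.

The *rules* $D$ used as inputs are deterministic procedures with no validity requirement. A randomized rule is handled by conditioning on its seed.

### 2.4. Linear step-up and safe procedures

Let $K$ be the largest $k\in\{0,\dots,m\}$ such that at least $k$ of the $p$-values are at most $\alpha k/m$. Then $\mathrm{LSU}=\{i:p_i\le\alpha K/m\}$, and this set has $K$ elements. We write $\mathrm{LSU}_\gamma$ for the same procedure at level $\gamma$. In the conditional model,
$$\mathrm{FDR}(\mathrm{LSU})=\pi_0\alpha\tag{1}$$
(Benjamini and Yekutieli, 2001; Finner and Roters, 2001).

**Definition 2.1.** A procedure $R$ is *safe* if $\mathrm{FDR}(R)\le\alpha$ for every configuration and $|R|\ge|\mathrm{LSU}|$ always. It is *strongly safe* if, in addition, $R\supset\mathrm{LSU}$ always.

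## 3. New approach

### 3.1. The level that LSU leaves unspent

By (1), LSU leaves at least $\alpha/m$ unspent unless all nulls are true. When all nulls are true, the FDR depends only on whether anything is rejected. We may therefore modify a nonempty LSU set and use $\alpha/m$ to pay for rare failures. Adaptation to $\pi_0$ gives a simple illustration.

**Proposition 3.1.** *Fix $\lambda\in[1/2,1)$ and put*
$$\widehat m=\min\Big\{m,\ \frac{1+\#\{i:p_i>\lambda\}+\sqrt{m\log m}}{1-\lambda}\Big\}.$$
*The procedure that returns $\mathrm{LSU}_{\alpha m/\widehat m}$ if $K\ge1$, and $\emptyset$ otherwise, is strongly safe.*

Side information raises two further difficulties. We must bound the false discoveries of an arbitrary rule tightly. We must also avoid abandoning LSU selectively on the data sets where its FDP is low, which would inflate the FDR.

### 3.2. Bounding the false discoveries of an arbitrary rule

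A *probe* is a quadruple $(D,s,\sigma,a)$. Here $D$ is a rule, $s\in\{1,\dots,m\}$, $\sigma$ is a mirror, and $a>0$ satisfies
$$\rho:=a(1+\sup w)\le1/2.$$
Let $D_0(\mathbf p)=\{i\in D(\mathbf p):p_i\in I\}$ if $|D(\mathbf p)|\le2s$, and $D_0(\mathbf p)=\emptyset$ otherwise.

Perturb the coordinates independently by setting
$$\tilde p_i=\begin{cases}\sigma(p_i)&\text{with probability }a\mathbf 1_I(p_i),\\ \sigma^{-1}(p_i)&\text{with probability }a\,w(p_i),\\ p_i&\text{otherwise.}\end{cases}$$
A change of variables shows that a density $f$ becomes $f+af^\sigma$. In particular, the uniform law is preserved.

Write $(y,\tilde{\mathbf p}_{-i})$ for $\tilde{\mathbf p}$ with its $i$-th entry set to $y$, and define
$$\psi_i(y)=\mathbb P\big(i\in D_0(y,\tilde{\mathbf p}_{-i})\mid\mathbf p\big),\qquad d_i=\psi_i(p_i),\qquad c_i=w(p_i)\,\psi_i(\sigma^{-1}(p_i)).$$
The function $\psi_i$ depends only on the other $p$-values. It is a soft rejection region for hypothesis $i$, and its integral plays the role of a learned weight. Under the null, $c_i$ and $d_i$ have the same mean. Under the alternative, $c_i$ has mean at most $\eta(\sigma)$.

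Given independent uniform variables $\omega_i$ and parameters $\kappa\in(0,1/6]$ and $t>0$, the probe returns
$$S=\{i:\omega_i\le d_i\},\qquad \overline V=(1+3\kappa^2)\sum_{i=1}^mc_i+\frac t{a\kappa^2}.\tag{2}$$

We will see that $\overline V$ bounds $|S\cap\mathcal H_0|$ with probability at least $1-e^{-t}$. If $a\ll s^{-1/2}$, the perturbation is negligible in total variation, so it cannot harm $D$, however unstable $D$ is. If $a\gg t/s$, the last term in (2) is $o(s)$. For $t\asymp\log m$, these two requirements are compatible exactly when $s\gg\log^2m$.

### 3.3. Switching procedures

Fix a list of $J$ probes and $\kappa\in(0,1/6]$. Put
$$k_0=\Big\lceil\frac{6\log m}{\alpha\kappa^3}\Big\rceil,\qquad \tau=\frac{\alpha k_0}m,\qquad M=\Big\lceil\frac1\kappa\Big\rceil,$$
$$t=\log\frac{4mJ}\alpha+k_0\log M,\qquad \alpha'=(1-3\kappa)\alpha.$$

**Definition 3.2.** The *switching procedure* returns LSU if $k_0>m$. Otherwise it proceeds as follows.

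1. Let $\mathcal C=\{i:p_i\le\tau\}$ and $B=\{i:p_i\le\alpha(K\vee k_0)/m\}$.
2. If $|\mathcal C|\ge k_0$, the only *version* of the data is $\mathbf p$. Otherwise, for $i\in\mathcal C$, put $U_i^1=p_i$ and draw $U_i^2,\dots,U_i^M$ independently and uniformly on $(0,\tau)$. The versions are the $M^{|\mathcal C|}$ vectors obtained by replacing each $p_i$, $i\in\mathcal C$, by one of its $U_i^l$.
3. Apply every probe to every version, using the same $\omega_i$ throughout. Each resulting pair $(S,\overline V)$ is a *candidate*. Put $\underline T=|S|-\overline V-k_0$.
4. Complete $S$ to a set $S^+$. The *counting rule* adds $(|B|-|S|)_+$ elements of $B\setminus S$. The *inclusion rule* takes $S^+=S\cup B$. The candidate is *accepted* if $\underline T\ge(1-\alpha')|S^+|$.
5. If $K=0$ or no candidate is accepted, return LSU. Otherwise return $S^+$ for an accepted candidate with the largest $\underline T$.

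Ties and choices are resolved in a fixed order.

Step 2 deals with the second difficulty of Section 3.1. When LSU makes many discoveries, its FDP is concentrated. When it makes few, the extra versions ensure that a very small null $p$-value can hardly prevent a switch.

## 4. Main results

### 4.1. Finite-sample FDR control

**Theorem 4.1.** *For every $m$, every list of probes and every $\kappa\in(0,1/6]$, the switching procedure is safe. With the inclusion rule, it is strongly safe.*

### 4.2. Finite-sample power optimality

For the counting rule, put
$$q(D)=\mathbb P\big(\mathrm{FDP}(D)>(1-4\kappa)\alpha\big).$$
For the inclusion rule, put
$$q(D)=\mathbb P\big(\mathrm{FDP}(D)>(1-4\kappa)\alpha\ \text{ or }\ D\not\supset\mathrm{LSU}_{(1+\kappa)\alpha}\big).$$

**Theorem 4.2.** *Let $(D,s,\sigma,a)$ be one of the probes of the switching procedure $R$. For every configuration with at most $s$ false nulls, all with densities in $\mathcal F$,*
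$$\mathrm{Pow}(R)\ge\mathrm{Pow}(D)-s\,\mathbb P(\mathrm{LSU}=\emptyset)-\frac{C\mathcal E}{\kappa\alpha},$$
*where*
$$\mathcal E=s\Big(q(D)+\kappa^2+\eta(\sigma)+\frac\rho\kappa+a\sqrt{s\chi(\sigma)}\Big)+\frac t{a\kappa^2}.$$

Tuning the probes gives our main result.

**Theorem 4.3.** *Let $\mathcal F$ be regular, $\beta<\alpha$ and $\varepsilon>0$. There is a constant $C_0=C_0(\mathcal F,\alpha,\beta,\varepsilon)$ with the following property. For every $m$ and every nonempty finite list $\mathcal D$ of rules, there is a safe procedure $R$ such that*
$$\mathrm{Pow}(R)\ge\max_{D\in\mathcal D}\Big\{\mathrm{Pow}(D)-C_0s\,\mathbb P(\mathrm{FDP}(D)>\beta)\Big\}-s\,\mathbb P(\mathrm{LSU}=\emptyset)-\varepsilon s.\tag{3}$$
*This holds for all integers $s$ with $C_0\log^2(m|\mathcal D|)\le s\le m$, and all configurations with at most $s$ false nulls and densities in $\mathcal F$.*

*Given $\alpha^+>\alpha$, the procedure can be taken strongly safe if the event $\{\mathrm{FDP}(D)>\beta\}$ in (3) is enlarged to include $\{D\not\supset\mathrm{LSU}_{\alpha^+}\}$. The constant then also depends on $\alpha^+$.*

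The procedure depends neither on $s$ nor on the configuration. A rule $D$ need only behave well at the true configuration, and it may be arbitrarily invalid elsewhere. Integrating (3) gives the same comparison under any prior supported on such configurations, for instance with the best rule for that prior.

### 4.3. Necessity of the conditions

**Theorem 4.4.**

*(a) If the alternatives have densities, every safe procedure is almost surely empty on $\{\mathrm{LSU}=\emptyset\}$. Hence $\mathrm{Pow}(R)\le|\mathcal H_1|\,\mathbb P(\mathrm{LSU}\ne\emptyset)$.*

*(b) Fix $\mu>0$. Let $s=s_m\to\infty$ with $s=O(\log^2m)$, and put*
$$x_m=\frac{\min\{(\log m)/4,\ s^{2/3}\}}{\mu\sqrt{s-1}}.$$
*There are rules $D_m$, and priors on Gaussian configurations with $s$ false nulls of mean at least $\mu$, under which*
$$\mathbb P(\mathrm{FDP}(D_m)>0)\to0,\qquad \mathbb P(\mathrm{LSU}=\emptyset)\to0,$$
$$\mathrm{Pow}(D_m)\ge s\{\Phi(x_m)-o(1)\},\qquad \sup_{R\text{ safe}}\mathrm{Pow}(R)\le s\{1-\Phi(x_m)+o(1)\}.$$

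In (b) we have $\liminf x_m>0$, so every safe procedure loses a positive fraction of the signals. If $s=o(\log^2m)$, then $x_m\to\infty$: the rule $D_m$ finds almost all the signals, and a safe procedure finds almost none.

Theorems 4.3 and 4.4 therefore give a sharp threshold. For Gaussian tests with $s\to\infty$, *safety costs $o(s)$ against every rule if and only if $s/\log^2m\to\infty$*. Here rules are compared where their FDP is controlled and LSU is nonempty, both with high probability.

### 4.4. Consistency

We first consider *clustered $p$-values*. There are $G$ known clusters, with $G$ fixed, whose relative sizes tend to $n_g>0$. The $H_i$ are independent. In cluster $g$, the null probability is $\pi_{0,g}\in(0,1)$ and the alternative has a nonincreasing density $f_g$, with distribution function $F_g$. Define
$$P(\mathbf u)=\sum_gn_g(1-\pi_{0,g})F_g(u_g),\qquad \Gamma(\mathbf u)=(1-\alpha)\sum_gn_g\pi_{0,g}u_g-\alpha P(\mathbf u),$$
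$$P^\star=\max\{P(\mathbf u):\mathbf u\in[0,1]^G,\ \Gamma(\mathbf u)\le0\}.$$

**Corollary 4.5.** *Suppose that the $f_g$ belong to a regular family $\mathcal F$, and that $f_g(0^+)=\infty$ for some $g$. There are safe procedures $R_m$, depending only on $\alpha$, $\mathcal F$ and the clusters, such that*
$$\liminf_m\mathrm{Pow}(R_m)/m\ge P^\star.$$
*Conversely, $\limsup_m\mathrm{Pow}(D_m)/m\le P^\star$ for all procedures satisfying*
$$\mathbb E\big[|D_m\cap\mathcal H_0|-\alpha|D_m|\big]\le o(m),\tag{4}$$
*even if they know the parameters.*

Condition (4) holds whenever $\mathrm{FDP}(D_m)\le\alpha+o_{\mathbb P}(1)$. It also holds for all weighted and multi-weighted step-up procedures with deterministic weights, including the optimal one of Roquain and van de Wiel (2009).

A second example shows the size of the possible gain for *sparse signals*. Let $\log^2m\ll s\ll m$, and let the false nulls form an unknown interval of length $s$. Suppose that their Gaussian means equal $\mu$, except for one that is at least $2\sqrt{\log m}$.

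With high probability, LSU is nonempty and $K\le3s$ (see Section 6.1). Its threshold therefore tends to zero, and its power is $o(s)$. Now take the intervals as the list $\mathcal D$, each regarded as a constant rule. Theorem 4.3 gives a safe procedure with power at least $(1-\varepsilon-o(1))s$.

## 5. Conclusion and discussion

Under independence, LSU is dominated on every data set by a procedure with essentially the power of any well-behaved competitor. Weights may thus be guessed or learned without losing discoveries relative to LSU. For Gaussian tests, the obstructions are that LSU must reject something and that, in the worst case, many more than $\log^2m$ signals are needed.

The results have three limitations.

First, we use independence and exactly uniform null $p$-values. Unlike closed BH, our procedures carry no guarantee under positive dependence.

Second, our competitors keep their FDP below $\alpha$ with high probability, or satisfy (4). A procedure that controls only the FDR can sometimes gain more by alternating between very low and very high FDP (Heller and Rosset, 2021; Nie and Wu, 2023). We do not claim to match such procedures.

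Third, Proposition 3.1 is immediately usable, but the general procedure is randomized, computationally heavy, and has very large constants. It establishes what is attainable. A version for moderate $m$ remains to be developed.

## 6. Proofs

### 6.1. Useful notation and lemmas

If $k_0>m$, Theorem 4.1 follows from (1), and Theorem 4.2 is trivial because $\mathcal E\ge t\ge k_0>s$. We therefore assume $k_0\le m$, which implies $\kappa\ge1/m$.

Let $V(u)=\#\{i\in\mathcal H_0:p_i\le u\}$, and define
$$G^-=\{V(\alpha k/m)\ge(1-\kappa)\pi_0\alpha k\ \text{ for all }k_0\le k\le m\},$$
$$G^+=\{V(\alpha k/m)\le(1+\kappa)\alpha k\ \text{ for all }k_0\le k\le m\}.$$
For each $k$, Chernoff's inequality bounds the two failure probabilities by $e^{-\kappa^2\pi_0\alpha k/2}$ and $e^{-\kappa^2\alpha k/3}$, respectively. Hence
$$\mathbb P((G^-)^c)\le\frac1{2m}\quad\text{if }\pi_0\ge\kappa,\qquad\qquad \mathbb P((G^+)^c)\le\frac1m.\tag{5}$$

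On $G^+\cap\{K\ge k_0\}$, we have $|\mathrm{LSU}\cap\mathcal H_1|\ge(1-(1+\kappa)\alpha)K$. On this event, $K\le3s$ whenever $|\mathcal H_1|\le s$.

The next two lemmas are proved in Appendix A.

**Lemma 6.1.** *Suppose that $(p_i)_{i\in\mathcal N}$ are independent with nondecreasing densities on $(0,1)$, and that the other coordinates are deterministic. Then the output (2) of any probe satisfies $\mathbb P(|S\cap\mathcal N|>\overline V)\le e^{-t}$.*

**Lemma 6.2.** *In the setting of Theorem 4.2, apply the probe to $\mathbf p$. Put $T=|S\cap\mathcal H_1|$, $\beta_\kappa=(1-4\kappa)\alpha$ and $\tilde d_i=\mathbb P(i\in D_0(\tilde{\mathbf p})\mid\mathbf p)$. Then:*

*(a) the laws of $\mathbf p$ and $\tilde{\mathbf p}$ are within total variation $\delta:=a\sqrt{s\chi(\sigma)}$, and $\mathbb E\sum_i|d_i-\tilde d_i|\le9\rho s$;*

*(b) $\mathbb ET\ge\mathrm{Pow}(D)-C\mathcal E$;*

*(c) $\mathbb E((1-\beta_\kappa)|S|-T)_+\le C\mathcal E$;*

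*(d) $\mathbb E(T-\underline T)_+\le C\mathcal E$.*

Let $\Omega_0$ be the event that $\underline T\le|S\cap\mathcal H_1|$ for all candidates. We claim that
$$\mathbb P(\Omega_0^c)\le2JM^{k_0}e^{-t}=\frac\alpha{2m}.\tag{6}$$

For the unmodified data, condition on the non-null $p$-values and apply Lemma 6.1 with $\mathcal N=\mathcal H_0$. This contributes at most $Je^{-t}$.

Other versions exist only if $|\mathcal C|<k_0$. In that case, condition also on $\mathcal C$ and on all the $U_i^l$. The $p$-values indexed by $\mathcal N=\mathcal H_0\setminus\mathcal C$ are then independent and uniform on $(\tau,1)$, so their densities are nondecreasing. Apply Lemma 6.1 to each of the at most $JM^{k_0}$ candidates. Since $|S\cap\mathcal H_0|\le|S\cap\mathcal N|+k_0$, this proves (6).

The last lemma shows that, when a switch is available, LSU was already spending nearly its whole level.

**Lemma 6.3.** *Let $A$ be the event that some candidate is accepted. Then*
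$$\mathbb E[\mathrm{FDP}(\mathrm{LSU})\mathbf 1_A]\ge(1-\kappa)^2\pi_0\alpha\;\mathbb P(A\cap G^-).$$

*Proof.* On $G^-\cap\{K\ge k_0\}$, we have $\mathrm{FDP}(\mathrm{LSU})=V(\alpha K/m)/K\ge(1-\kappa)\pi_0\alpha$. It remains to treat the event $\{K<k_0\}$.

Let $\mathcal G$ be generated by $\mathcal C$, the $p$-values outside $\mathcal C$, the non-null $p$-values and the $\omega_i$. The event $\{K<k_0\}$ says that $\#\{j:p_j\le\alpha k/m\}<k$ for all $k\ge k_0$. It is therefore $\mathcal G$-measurable, as is $G^-$. On $\{K<k_0\}$, we have $|\mathcal C|<k_0$ and $B=\mathcal C$.

Work conditionally on $\mathcal G$ on this event, and fix $i\in\mathcal C\cap\mathcal H_0$. The variables $U_i^1=p_i,U_i^2,\dots,U_i^M$ are independent and uniform on $(0,\tau)$, and they are independent of the variables attached to other coordinates.

Let $E_l$ be the event that some candidate using $U_i^l$ is accepted. Because $B=\mathcal C$ is fixed, the events $E_1,\dots,E_M$ are exchangeable. Their union is $A$. Consequently, the probability that only $E_1$ occurs is at most $\mathbb P(A\mid\mathcal G)/M$. The event $A_i=\bigcup_{l\ge2}E_l$ does not involve $p_i$, and it satisfies
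$$\mathbb P(A_i\mid\mathcal G)\ge(1-\kappa)\,\mathbb P(A\mid\mathcal G).$$

Let $K_i$ be the value of $K$ when $p_i$ is replaced by $0$. This replacement does not change the counts at thresholds $\tau$ and above, so $1\le K_i<k_0$. Moreover, $i\in\mathrm{LSU}$ if and only if $p_i\le\alpha K_i/m$, and in that case $K=K_i$. Integrating over $p_i$ gives
$$\mathbb E\Big[\frac{\mathbf 1\{i\in\mathrm{LSU}\}}{K\vee1}\mathbf 1_A\Bigm|\mathcal G\Big]\ge\mathbb E\Big[\frac{\mathbf 1\{p_i\le\alpha K_i/m\}}{K_i}\mathbf 1_{A_i}\Bigm|\mathcal G\Big]=\frac{\mathbb P(A_i\mid\mathcal G)}{k_0}.$$
There are $V(\tau)$ such indices $i$, and $V(\tau)\ge(1-\kappa)\pi_0\alpha k_0$ on $G^-$. Summing over them finishes the proof. ∎

### 6.2. Proof of Theorem 4.1

Since $B\supset\mathrm{LSU}$, the output $R$ satisfies $|R|\ge K$. Under the inclusion rule it satisfies $R\supset\mathrm{LSU}$.

If $m_0=m$, then $\mathrm{FDR}(R)=\mathbb P(R\ne\emptyset)=\mathbb P(K\ge1)=\alpha$ by (1).

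Now let $m_0<m$, and put $x=\mathbb P(A)$. On $\Omega_0$, every accepted candidate satisfies $\mathrm{FDP}(S^+)\le\alpha'$. Also, $\mathrm{FDP}(\mathrm{LSU})=0$ when $K=0$. Thus (1) and (6) give
$$\mathrm{FDR}(R)\le\pi_0\alpha-\mathbb E[\mathrm{FDP}(\mathrm{LSU})\mathbf 1_A]+\alpha'x+\frac\alpha{2m}.$$

If $\pi_0<\kappa$, the right-hand side is at most $\alpha(1-2\kappa+1/(2m))\le\alpha$.

If $\pi_0\ge\kappa$, Lemma 6.3 and (5) bound the expectation from below by $\pi_0\alpha x-2\kappa\alpha x-\alpha/(2m)$. Therefore
$$\frac{\mathrm{FDR}(R)}\alpha\le\pi_0(1-x)+(1-\kappa)x+\frac1m\le1,$$
because both $\pi_0$ and $1-\kappa$ are at most $1-1/m$. ∎

### 6.3. Proof of Theorem 4.2

Let $(S,\overline V)$ be the candidate obtained by applying the given probe to $\mathbf p$. Put
$$\Delta=((1-\beta_\kappa)|S|-\underline T)_+.$$
Parts (c) and (d) of Lemma 6.2 give $\mathbb E\Delta\le C\mathcal E$.

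We work on $\Omega=\{K\ge1\}\cap\Omega_0\cap G^+$. By (5) and (6), its complement has probability at most $\mathbb P(K=0)+2/m$. Write $T_R=|R\cap\mathcal H_1|$. If our candidate is accepted, then $T_R\ge\underline T$ by step 5.

**Counting rule.** If our candidate is not accepted, one of two cases occurs.

In the first case, $\underline T<(1-\alpha')|S|$. Since $\alpha'-\beta_\kappa=\kappa\alpha$, this gives $\underline T\le|S|\le\Delta/(\kappa\alpha)$.

In the second case, $\underline T<(1-\alpha')|B|$. If another candidate is accepted, then $T_R\ge(1-\alpha')|B|>\underline T$. Otherwise $R=\mathrm{LSU}$. If $K<k_0$, we then have $\underline T<k_0$. If $K\ge k_0$, then $|B|=K\le3s$ and
$$T_R\ge(1-(1+\kappa)\alpha)K=(1-\alpha')K-4\kappa\alpha K\ge\underline T-6\kappa s.$$

In every case, therefore,
$$T_R\ge\underline T-\frac\Delta{\kappa\alpha}-k_0-6\kappa s\qquad\text{on }\Omega.\tag{7}$$
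Take expectations, using $0\le T\le s\le m$, $k_0\le t$, and parts (b) and (d) of Lemma 6.2. This proves the theorem for the counting rule.

**Inclusion rule.** If our candidate is not accepted, then $\underline T<(1-\alpha')(|S|+|B\setminus S|)$. This implies $\kappa\alpha|S|\le\Delta+|B\setminus S|$. Hence (7) holds with $\Delta+|B\setminus S|$ in place of $\Delta$, and it suffices to show that
$$\mathbb E[|B\setminus S|\mathbf 1_{G^+}]\le C\mathcal E.\tag{8}$$

If $K<k_0$, then $|B|<k_0$. On $G^+\cap\{K\ge k_0\}$, we have $B=\mathrm{LSU}$ and $K\le3s$. By Lemma 6.2(a), replacing $S$ by $D_0(\tilde{\mathbf p})$ changes the expectation over this event by at most $9\rho s$.

Let $Y$ be the number of indices in LSU whose $p$-value is moved by the perturbation. Then $\mathbb E[Y\mid\mathbf p]\le\rho K$. Suppose that $Y\le\kappa K/2$. The $K-Y$ unmoved indices then satisfy
$$\tilde p_i\le\frac{\alpha K}m\le\frac{(1+\kappa)\alpha(K-Y)}m.$$
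They all belong to $\mathrm{LSU}_{(1+\kappa)\alpha}(\tilde{\mathbf p})$, and their $p$-values lie in $I$ almost surely.

Outside an event of probability at most $q(D)+\delta$, the set $D(\tilde{\mathbf p})$ contains $\mathrm{LSU}_{(1+\kappa)\alpha}(\tilde{\mathbf p})$ and has FDP at most $1/2$. Its size is then at most $2s$. In that case $|\mathrm{LSU}\setminus D_0(\tilde{\mathbf p})|\le2Y/\kappa$: the left side is at most $Y$ if $Y\le\kappa K/2$, and at most $K<2Y/\kappa$ otherwise.

The left side of (8) is thus at most
$$k_0+9\rho s+3s(q(D)+\delta)+6\rho s/\kappa\le C\mathcal E.\qquad∎$$

### 6.4. Proof of Theorem 4.3

Choose $\kappa\le1/6$ so that $(1-4\kappa)\alpha\ge\beta$ and $6C\kappa/\alpha\le\varepsilon$, where $C$ is the constant of Theorem 4.2. For the inclusion rule, require also that $(1+\kappa)\alpha\le\alpha^+$. By regularity, there is a mirror with $\eta(\sigma)\le\kappa^2$ and $\chi=\chi(\sigma)<\infty$.

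Use all the probes $(D,s,\sigma,a_s)$ with
$$D\in\mathcal D,\qquad s\le m,\qquad a_s=\frac{\kappa^2}{\sqrt{s\chi}}$$
for which $\rho\le1/2$. If there are none, return LSU. Since $J\le m|\mathcal D|$, we have $t\le C_1\log(m|\mathcal D|)$, with $C_1$ depending only on $\alpha$ and $\kappa$.

If $C_0$ is large enough and $s\ge C_0\log^2(m|\mathcal D|)$, then
$$\rho\le\kappa^3,\qquad \frac t{a_s\kappa^2}=\frac{t\sqrt{s\chi}}{\kappa^4}\le\kappa^2s.$$
Hence $\mathcal E\le s(q(D)+5\kappa^2)$. Taking also $C_0\ge C/(\kappa\alpha)$, we obtain the result from Theorems 4.1 and 4.2. ∎

### 6.5. Proof of Theorem 4.4

(a) When all nulls are true, (1) gives
$$\alpha\ge\mathbb P(R\ne\emptyset)=\alpha+\mathbb P(R\ne\emptyset,\ \mathrm{LSU}=\emptyset).$$
The last event therefore has probability zero under the uniform law, and hence under every law with a density.

(b) **The prior and the rule.** Put
$$n=s-1,\qquad \ell=\mu\sqrt n\,x_m,\qquad \gamma=e^{n\mu^2/2-\ell},\qquad N=\lceil\gamma/s\rceil.$$
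Then $e^{2\ell}\le\sqrt m$, and $N\le2\gamma/s$ for large $m$.

Give hypothesis 1 a mean at least $\mu$ and so large that $\mathbb P(p_1>\alpha/m)\le1/m$. This ensures that $\mathbb P(\mathrm{LSU}=\emptyset)\le1/m$.

Let $S_1,\dots,S_N$ be subsets of $\{2,\dots,m\}$ of size $n$. The prior draws $j^\star$ uniformly and gives mean $\mu$ to the indices in $S_{j^\star}$. All remaining hypotheses are null. With $Z_i=\overline\Phi^{-1}(p_i)$, define
$$\Lambda_j=\exp\Big(\mu\sum_{i\in S_j}Z_i-\frac{n\mu^2}2\Big).$$

Suppose first that the sets are drawn independently and uniformly. We use the comparison of Hoeffding (1963, Theorem 4): the mean of a convex function of a sum sampled without replacement is at most its mean under sampling with replacement. For a wrong index $j$ and large $m$, it gives
$$\mathbb E\Lambda_j=\mathbb E\,e^{\mu^2|S_j\cap S_{j^\star}|}\le\Big(1+\frac{ne^{\mu^2}}{m-1}\Big)^n\le2.$$
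We can therefore fix the sets so that $\mathbb E\sum_{j\ne j^\star}\Lambda_j\le2N$. Markov's inequality yields
$$\mathbb P\Big(\sum_{j\ne j^\star}\Lambda_j\ge\gamma\Big)\le\frac4s.\tag{9}$$

Let $D_m=S_j$ if $j$ is the only index with $\Lambda_j\ge\gamma$, and let $D_m=\emptyset$ if there is no such unique index. Since $\log\Lambda_{j^\star}\sim\mathcal N(n\mu^2/2,n\mu^2)$, inequality (9) proves both claims about $D_m$.

The density of $(p_2,\dots,p_m)$ is $\overline\Lambda=N^{-1}\sum_j\Lambda_j$. Outside the event in (9), the inequality $\Lambda_{j^\star}\le\gamma e^{2\ell}$ implies $\overline\Lambda\le2s\sqrt m$. Hence
$$\mathbb P(\overline\Lambda>2s\sqrt m)\le1-\Phi(x_m)+4/s.\tag{10}$$

**The constraint imposed by safety.** Let $\mathbb Q$ be the configuration in which only the first null is false, and $p_1$ has its previous law conditioned on $p_1\le\alpha/m$. Under $\mathbb Q$,
$$\mathrm{FDP}(\mathrm{LSU})=1-\frac1K,\qquad \mathrm{FDP}(R)\ge1-\frac1{|R|}.$$
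For a safe $R$, identity (1) therefore implies
$$\mathbb E_{\mathbb Q}\Big[\frac1K-\frac1{|R|}\Big]\le\frac\alpha m,$$
and the integrand is nonnegative.

Put $r=\sqrt s$ and $E=\{K\le r,\ |R|\ge2r\}$. Then $\mathbb Q(E)\le2r\alpha/m$. A change of measure and (10) give
$$\mathbb P(E)\le\frac1m+\mathbb P(\overline\Lambda>2s\sqrt m)+2s\sqrt m\,\mathbb Q(E)\le1-\Phi(x_m)+o(1).$$

**LSU remains small.** By the Cauchy–Schwarz inequality, a signal of mean $\mu$ has $p_i\le m^{-1/2}$ with probability at most $e^{\mu^2/2}m^{-1/4}$. With probability tending to one, this happens to none of the $n$ such signals.

On that event, for large $m$ and every $k>r$, at most $k/4$ non-null $p$-values are below $\alpha k/m$. Indeed, there is at most one if $k\le\sqrt m$, and at most $s$ otherwise. Thus $K>r$ forces $V(\alpha k/m)\ge3k/4$ for some $k>r$. By Chernoff's inequality, this has probability at most $\sum_{k>r}e^{-k/24}\to0$.

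Finally,
$$\mathrm{Pow}(R)\le2r+s\{\mathbb P(E)+\mathbb P(K>r)\},$$
which gives the stated bound uniformly over safe $R$. ∎

### 6.6. Proof of Corollary 4.5

Let $\mathcal D$ consist of the rules that threshold cluster $g$ at $u_g\in\{0,1/m,\dots,1\}$. Then $\log(m|\mathcal D|)=O(\log m)$. Apply Theorem 4.3 with $s=m$, letting $\beta_m\uparrow\alpha$ and $\varepsilon_m\downarrow0$ so slowly that $C_0\le\sqrt m$ for large $m$.

For a cluster with $f_g(0^+)=\infty$, we have $mF_g(\alpha/m)\to\infty$. Hence $\mathbb P(\mathrm{LSU}=\emptyset)\to0$.

Fix $\mathbf u$ with $\Gamma(\mathbf u)<0$, and round it to the grid. By Hoeffding's inequality, the resulting rule has FDP above $\beta_m$ with exponentially small probability. Its power is $mP(\mathbf u)+o(m)$. Integrating (3) over the prior gives $\liminf\mathrm{Pow}(R_m)/m\ge P(\mathbf u)$.

The function $\Gamma$ is convex, and it takes a negative value because some $f_g(0^+)=\infty$. Every feasible point is therefore a limit of strictly feasible points. This proves the first claim.

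For the converse, let $\varphi_g(x)$ be the average of $\mathbb P(i\in D_m\mid p_i=x)$ over cluster $g$, and put $u_g=\int\varphi_g$. Given $p_i$, the variable $H_i$ is independent of the other $p$-values. Also, $\int\varphi_gf_g\le F_g(u_g)$ because $f_g$ is nonincreasing. It follows that
$$\frac{\mathbb E|D_m\cap\mathcal H_0|}m=\sum_gn_g\pi_{0,g}u_g+o(1),\qquad \frac{\mathrm{Pow}(D_m)}m\le P(\mathbf u)+o(1).$$
By (4), every limit point of $\mathbf u$ satisfies $\Gamma(\mathbf u)\le0$, and the converse follows.

It remains to justify the comment on multi-weighted procedures. When such a procedure makes $k$ rejections, it uses deterministic thresholds whose sum is at most $\alpha k$. By Hoeffding's inequality and a union bound over $k$, the number of nulls below these thresholds exceeds $\alpha k$ by at most $o_{\mathbb P}(m)$, uniformly in $k$. This gives (4). ∎

### 6.7. Proof of Proposition 3.1

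Containment follows from $\widehat m\le m$. If $m_0=m$, the FDR equals $\mathbb P(K\ge1)=\alpha$.

Let $m_0<m$. We use the following bound (Blanchard and Roquain, 2009). For independent $p$-values and a positive, coordinatewise nondecreasing $\widehat m$, the step-up procedure with thresholds $\alpha k/\widehat m$ has FDR at most $\alpha\sum_{i\in\mathcal H_0}\mathbb E[1/\widehat m_i]$. Here $\widehat m_i$ is computed with $p_i$ set to zero. Returning $\emptyset$ when $K=0$ cannot increase the FDR.

The count in $\widehat m_i$ is at least a binomial variable $X$ with parameters $m_0-1$ and $1-\lambda$. Since $\lambda\ge1/2$, we have $1+\mathbb EX\ge(m_0+1)(1-\lambda)$. Hoeffding's inequality then gives $\mathbb P(\widehat m_i<m_0+1)\le m^{-2}$. As $\widehat m_i\ge1$, the FDR is at most
$$\alpha m_0\Big(\frac1{m_0+1}+\frac1{m^2}\Big)\le\alpha.\qquad∎$$

## Appendix A. Proofs of technical lemmas

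**Proof of Lemma 6.1.** We generate $\tilde{\mathbf p}$ in two stages. Independently for each $i$, let
$$\xi_i=\begin{cases}+1&\text{with probability }2a\mathbf 1_I(p_i),\\ -1&\text{with probability }2a\,w(p_i),\\ 0&\text{otherwise.}\end{cases}$$
Put $y_i=\sigma^{-1}(p_i)$ if $\xi_i=-1$, and $y_i=p_i$ otherwise. If $\xi_i=0$, set $\tilde p_i=y_i$. If $\xi_i\ne0$, choose $\tilde p_i$ from $\{y_i,\sigma(y_i)\}$ by a fresh fair coin. This produces the perturbation of Section 3.2.

Let $\mathcal M$ be generated by all the $|\xi_i|$, the $y_i$ and the coins. The indicators
$$X_i=\mathbf 1\{i\in D_0(y_i,\tilde{\mathbf p}_{-i})\}$$
are $\mathcal M$-measurable.

Let $i\in\mathcal N$ have density $g_i$. For $y\in I$, the density of $(y_i,\xi_i)$ at $(y,+1)$ is $2ag_i(y)$. At $(y,-1)$ it is
$$2a\,w(\sigma(y))\,g_i(\sigma(y))\,\sigma'(y)=2ag_i(\sigma(y))\ge2ag_i(y).$$
Given $\mathcal M$, the nonzero $\xi_i$ with $i\in\mathcal N$ are therefore independent, and each equals $+1$ with probability at most $1/2$.

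Put $v=\kappa^2$ and $v'=v(1+2v)$. We have $e^v\le1+v+v^2$ and $e^{-v'}\le1-v'+v^2$, so $e^v+e^{-v'}\le2$. Hence
$$\mathbb E\exp\Big(\sum_{i\in\mathcal N}X_i\big(v\mathbf 1\{\xi_i=1\}-v'\mathbf 1\{\xi_i=-1\}\big)\Big)\le1.$$

Given $\mathbf p$, the variable $\xi_i$ is independent of $\tilde{\mathbf p}_{-i}$. Therefore
$$\mathbb E[X_i\mathbf 1\{\xi_i=1\}\mid\mathbf p]=2ad_i,\qquad \mathbb E[X_i\mathbf 1\{\xi_i=-1\}\mid\mathbf p]=2ac_i.$$
Put $x=2av$, which is at most $v$. Jensen's inequality and $c_i\ge0$ give
$$\mathbb E\exp\Big(x\sum_{i\in\mathcal N}d_i-x(1+2v)\sum_{i=1}^mc_i\Big)\le1.$$

Next,
$$\mathbb E\big[(1+x)^{|S\cap\mathcal N|}\mid\mathbf p\big]=\prod_{i\in\mathcal N}(1+xd_i)\le\exp\Big(x\sum_{i\in\mathcal N}d_i\Big).$$
By Markov's inequality, with probability at least $1-e^{-t}$,
$$|S\cap\mathcal N|\le\frac{x(1+2v)\sum_ic_i+t}{\log(1+x)}\le\Big(1+\frac v2\Big)\Big((1+2v)\sum_ic_i+\frac t{2av}\Big)\le\overline V.$$
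The second inequality uses $\log(1+x)\ge x/(1+x/2)$. ∎

**Proof of Lemma 6.2.** Write $\eta=\eta(\sigma)$ and $q=q(D)$.

(a) The laws of the null coordinates are unchanged. For each non-null coordinate,
$$\int\big(\sqrt{f+af^\sigma}-\sqrt f\big)^2\le a^2\int\frac{(f^\sigma)^2}f\le a^2\chi(\sigma).$$
This squared Hellinger distance is subadditive over products, and its square root bounds the total variation. The first claim follows.

We have $\tilde d_i=\mathbb E[\psi_i(\tilde p_i)\mid\mathbf p]\ge(1-\rho)d_i$ and $\sum_i\tilde d_i\le2s$. Thus $\sum_id_i\le4s$ and $\sum_i(d_i-\tilde d_i)_+\le4\rho s$.

The function $\psi_i$ is independent of $(p_i,\tilde p_i)$. Hence $\mathbb E(\tilde d_i-d_i)$ is zero for a null and at most $\rho$ for a non-null. The identity $|z|=z+2(-z)_+$ now gives $\mathbb E\sum_i|d_i-\tilde d_i|\le9\rho s$.

(b) If $\mathrm{FDP}(D)\le\beta_\kappa$, then $|D|\le2s$, and $D_0$ differs from $D$ only by indices with $p_i\notin I$. The expected number of non-null indices with $p_i\notin I$ is at most $s\eta$. Therefore $\mathrm{Pow}(D_0)\ge\mathrm{Pow}(D)-sq-s\eta$. By (a),
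$$\mathbb ET=\mathbb E\sum_{i\in\mathcal H_1}d_i\ge\mathrm{Pow}(D_0)-s\delta-9\rho s.$$

(c) Put $h_i=1-\beta_\kappa-H_i\in[-1,1]$, so that $(1-\beta_\kappa)|S|-T=\sum_{i\in S}h_i$.

If $\mathrm{FDP}(D)\le\beta_\kappa$, then $\sum_{i\in D}h_i\le0$. Removing a null from this sum decreases it, and removing a non-null increases it by at most one. Since $|D_0|\le2s$ always,
$$\mathbb E\Big(\sum_{i\in D_0(\mathbf p)}h_i\Big)_+\le2sq+s\eta.$$
Replacing $\mathbf p$ by $\tilde{\mathbf p}$ costs at most $2s\delta$. Jensen's inequality and (a) then give
$$\mathbb E\Big(\sum_ih_id_i\Big)_+\le2sq+s\eta+2s\delta+9\rho s.$$

Given $\mathbf p$, the sum $\sum_{i\in S}h_i$ has mean $\sum_ih_id_i$ and variance at most $4s$. Passing from the mean to the sum therefore costs at most $2\sqrt s\le s\kappa^2+\kappa^{-2}\le\mathcal E$.

(d) Put $V_S=|S\cap\mathcal H_0|$, so that $T-\underline T=\overline V-V_S+k_0$.

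A change of variables gives $\mathbb Ec_i=\mathbb E\int_I\psi_i(y)\,dy=\mathbb Ed_i$ for a null. For a non-null with density $f_i$, it gives
$$\mathbb Ec_i=\mathbb E\int_I\psi_i(y)f_i(\sigma(y))\,dy\le\eta.$$
Since $\mathbb EV_S\le4s$, we obtain
$$\mathbb E(\overline V-V_S)\le12\kappa^2s+2s\eta+\frac t{a\kappa^2}.$$
Lemma 6.1 gives $\mathbb E(V_S-\overline V)_+\le me^{-t}\le1$. Therefore
$$\mathbb E(T-\underline T)_+\le k_0+\mathbb E(\overline V-V_S)+\mathbb E(V_S-\overline V)_+\le C\mathcal E.\qquad∎$$

## Appendix B. Regular families

**Gaussian tests.** Write $x=\overline\Phi(z)$, so that $f(x)=e^{\theta z-\theta^2/2}$. Fix $u>0$, and let $\sigma$ send $z$ to $z-u$ on $\{z\ge-u\}$. On the image of $\sigma$,
$$w=e^{-zu-u^2/2}\le e^{3u^2/2}.$$
Since $f\circ\sigma=e^{-\theta u}f$, we have $\eta(\sigma)\le e^{-\mu u}+\overline\Phi(u)$, which tends to zero as $u\to\infty$. Moreover,
$$f^\sigma/f=-\mathbf 1_I(1-e^{-\theta u})+w(e^{\theta u}-1).$$
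The two terms have opposite signs, so $|f^\sigma/f|\le\max\{1,e^{-(z-\theta)u-u^2/2}\}$. Hence $\chi(\sigma)\le1+e^{u^2}$, uniformly in $\theta\ge\mu$.

**Nonincreasing densities.** For $0<u\le1/2$, take $I=(0,1-u]$ and $\sigma(y)=1-u+uy/2$. The image of $\sigma$ lies in $(1-u,1-u/2)$, and $w=2/u$ on that image. Monotonicity gives
$$\eta(\sigma)\le2\sup_ff(1-u),\qquad \chi(\sigma)\le1+\frac2u\sup_f\frac{\|f\|_2^2}{f(1-u/2)}.$$
The first bound tends to zero with $u$, and the second is finite.
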